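\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt,topsep=3pt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pinf}{{+\infty}}
\newcommand{\minf}{{-\infty}}
\newcommand{\emp}{\varnothing}
\newcommand{\RXX}{\left[-\infty,+\infty\right]}
\newcommand{\RPP}{\left]0,+\infty\right[}
\newcommand{\RP}{\left[0,+\infty\right[}
\newcommand{\RPX}{\left[0,+\infty\right]}
\newcommand{\zeroun}{\left]0,1\right[}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\menge}[2]{\big\{#1~\big|~#2\big\}}
\newcommand{\ppersp}{\ltimes}
\newcommand{\persp}{\mathbin{\overline{\ltimes}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
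\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\cam}{cam}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\ccone}{\overline{cone}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Perspective Functions with Arbitrary Vector-Valued Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
Brice\~no-Arias, Combettes, and Silva computed the lower semicontinuous convex envelope of $(x,y)\mapsto s(y)\varphi(x/s(y))$ for a real-valued scaling function $s$, under nondegeneracy assumptions. We treat scalings with values in any vector space, with no assumption on the scaling and no qualification condition. Unless it takes only infinite values, the envelope is an attained minimum over a section of a closed convex set built from the graph of the scaling. The remaining case is described as well. We characterize the base functions that admit such a formula and determine how many scaling variables they require. Explicit expressions follow for sums of perspectives and for matrix-valued scalings. In the original scalar setting, a single formula holds for all $\varphi$ and all $s$.

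\section{Introduction}
\label{sec:1}

This paper is concerned with the convexification of functions in which one variable is rescaled by several nonlinear functions of another. The letters $\XX$ and $\YY$ always stand for real Hausdorff locally convex spaces.

\begin{definition}
\label{d:1}
Let $T$ be a nonempty set. A \emph{base} is a function $F\colon\XX\times T\to\RXX$ none of whose sections $F_t=F(\cdot,t)$ is identically $\pinf$. A \emph{scaling} is a map $s\colon S\to T$, where $\emp\neq S\subset\YY$. The associated \emph{preperspective} is
\begin{equation}
F\ppersp s\colon\XX\times\YY\to\RXX\colon(x,y)\mapsto
\begin{cases}
F\big(x,s(y)\big),&\text{if}\;\;y\in S;\\
\pinf,&\text{otherwise},
\end{cases}
\end{equation}
and its lower semicontinuous convex envelope $F\persp s$ is the \emph{perspective}.
\end{definition}

For $T=\RPP$ and $F(x,t)=t\varphi(x/t)$, this is the construction of Brice\~no-Arias, Combettes, and Silva \cite{BCS}, and we then write $\varphi\ppersp s$ and $\varphi\persp s$. Such terms arise in optimal transport with nonlinear mobility \cite{DNS}, but they need not come alone. The action in \cite{Maas}, for instance, is a sum of them with a common variable $y$. Adding a potential leads to
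\begin{equation}
\label{e:sum}
f(x,y)=h(y)+\sum_{i=1}^m s_i(y)\varphi_i\bigg(\frac{x_i}{s_i(y)}\bigg),
\end{equation}
whose envelope cannot be computed term by term (Example~\ref{ex:two}). Matrix-valued scalings, as in $\pair{A(y)^{-1}x}{x}$, underlie quadratic optimization with indicator variables \cite{WAGK}.

The linear scaling $s(y)=y$ goes back to \cite{Rock}, and convex or concave scalings were studied in \cite{Mar,Zal08}. The most general result we know of is \cite[Theorem~5.2]{BCS}. It concerns one real-valued scaling. It assumes that $\varphi$ is proper with a continuous affine minorant, and that either $\varphi^*$ takes a value in $\left]\minf,0\right]$ or $s$ has a continuous affine majorant on $S$. It then gives one of six expressions for $\varphi\persp s$, according to the sign of $\varphi^*$ and the growth of $s$. Proximity operators are computed in \cite{BCS2} when $\varphi^*$ does not change sign.

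Related ideas appear in global optimization. The composition rules of \cite{McC,TM} produce convex minorants by minimizing an outer function between relaxations of the inner ones. For binary variables $y$, exact hulls that require convexifying only the graph or the epigraph of a function of $y$ are given in \cite{WGK} for separable functions, in \cite{WAGK} for quadratic ones, and in \cite{DCW,KKLS} for conic constraints. We borrow this principle. For general scalings it fails as it stands, since the envelope may be generated by scales that escape to infinity (Example~\ref{ex:sharp}).

Our main result, Theorem~\ref{t:main}, overcomes this difficulty. For every base whose epigraph depends affinely on the scale, and for every scaling, it either gives
\begin{equation}
(F\persp s)(x,y)=\min_{(y,t)\in K}\widehat F(x,t),
\end{equation}
with $K$ and $\widehat F$ explicit, or shows that $F\persp s$ takes only infinite values and identifies its domain. Theorem~\ref{t:conv} shows that affine dependence is necessary for a formula of this type, that it can always be achieved by a change of scaling variable, and how many variables are needed. Theorem~\ref{t:sum} expresses the envelope of \eqref{e:sum} through classical perspectives. Finally, Theorem~\ref{t:one} removes all the assumptions of \cite[Theorem~5.2]{BCS} and merges its six expressions into one.

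Section~\ref{sec:2} fixes notation. Section~\ref{sec:3} extends the classical perspective to the scale $\pinf$. Preperspectives are studied in Section~\ref{sec:4}, and the main results are proved in Section~\ref{sec:5}. Section~\ref{sec:6} contains examples and Section~\ref{sec:7} some final comments.

\section{Notation and preliminary results}
\label{sec:2}

\subsection{Notation}

The topological dual of $\XX$ is $\XX^*$. For $g\colon\XX\to\RXX$, we write $\dom g=\menge{x}{g(x)<\pinf}$, $\epi g$ for the epigraph, $g^*$ for the conjugate, and $\cam g$ for the set of continuous affine minorants. The lower semicontinuous convex envelope $\breve g$ is determined by $\epi\breve g=\cconv\epi g$. The class of proper lower semicontinuous convex functions is $\Gamma_0(\XX)$. For a set $C$, the symbols $\iota_C$, $\sigma_C$, $\rec C$, and $\ccone C$ denote its indicator function, its support function, its recession cone, and the closed convex cone it generates. The graph of a map $s$ is $\gra s$, and $\med$ is the median of three numbers. We agree that $(\pinf)\cdot 0=0$, $(\pinf)+(\minf)=\pinf$, and $\min\emp=\pinf$. The use of $\min$ asserts attainment whenever the value is not $\pinf$.

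Scales belong to a real vector space $\ZZ$ with algebraic dual $\ZZ'$. We regard $\ZZ$ as a subspace of the algebraic bidual $\ZZ''$, which carries the topology of pointwise convergence on $\ZZ'$. If $\ZZ=\RR^m$, then $\ZZ''=\ZZ'=\RR^m$ with the usual topology.

We shall use the fact that every net has a universal subnet, and that the image of a universal net under any map into a compact space converges \cite{Kel}.

\subsection{Facts from convex analysis}

The following facts are classical; see \cite{Rock,Zal02}.

\begin{lemma}
\label{l:1}
Let $g\colon\XX\to\RXX$ be such that $g\not\equiv\pinf$, and let $C\subset\XX$ be nonempty.
\begin{enumerate}
\item\label{l:1i}
$(\breve g)^*=g^*>\minf$, and $\cam g\neq\emp\Leftrightarrow\dom g^*\neq\emp$.
\item\label{l:1ii}
If $\cam g\neq\emp$, then $\breve g=g^{**}\in\Gamma_0(\XX)$ and $\inf g^*=-\breve g(0)$. Moreover, $\rec\epi\breve g$ is the epigraph of the recession function $\rec\breve g=\sigma_{\dom g^*}$.
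\item\label{l:1iii}
If $\cam g=\emp$, then $g^{**}\equiv\minf$, while $\breve g$ equals $\minf$ on $\cconv\dom g$ and $\pinf$ elsewhere.
\item\label{l:1iv}
$\cconv C=\menge{x}{(\forall x^*\in\dom\sigma_C)\;\pair{x}{x^*}\leq\sigma_C(x^*)}$, and the recession cone of this set is the polar cone of $\dom\sigma_C$.
\end{enumerate}
\end{lemma}

\section{Scales in $\RPX$}
\label{sec:3}

\begin{definition}
\label{d:tilde}
Given a nonempty closed convex set $C\subset\XX$ and $t\in\RPX$, put
\begin{equation}
t\odot C=
\begin{cases}
\rec C,&\text{if}\;\;t=0;\\
tC,&\text{if}\;\;0<t<\pinf;\\
\ccone C,&\text{if}\;\;t=\pinf\;\;\text{and}\;\;0\in C;\\
\emp,&\text{if}\;\;t=\pinf\;\;\text{and}\;\;0\notin C.
\end{cases}
\end{equation}
Given $\varphi\colon\XX\to\RXX$ such that $\varphi\not\equiv\pinf$, define $\widetilde\varphi\colon\XX\times\RPX\to\RXX$ by
\begin{equation}
\epi\widetilde\varphi(\cdot,t)=t\odot\epi\breve\varphi.
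\end{equation}
\end{definition}

Thus $\widetilde\varphi(x,t)=t\breve\varphi(x/t)$ for $t\in\RPP$. If $\cam\varphi\neq\emp$, the restriction of $\widetilde\varphi$ to finite scales is the classical perspective of $\breve\varphi$. The function $\widetilde\varphi(\cdot,\pinf)$ is the envelope of $\inf_{t\in\RPP}t\varphi(\cdot/t)$ if $\breve\varphi(0)\leq 0$, and it is identically $\pinf$ otherwise. For a nonempty set $C$, we have $\widetilde{\iota_C}(\cdot,t)=\iota_{t\odot\cconv C}$.

\begin{lemma}
\label{l:2}
Let $C\subset\XX$ be nonempty, closed, and convex, and let $t\in\RPX$. Then
\begin{equation}
t\odot C=\menge{x\in\XX}{(\forall x^*\in\dom\sigma_C)\;\pair{x}{x^*}\leq t\sigma_C(x^*)}.
\end{equation}
\end{lemma}
\begin{proof}
For $t<\pinf$, use Lemma~\ref{l:1}\ref{l:1iv}. Let $t=\pinf$. If $0\notin C$, then $\sigma_C$ takes a strictly negative value and both sides are empty. If $0\in C$, then $\sigma_C\geq 0$ and the right-hand side is the polar cone of $\sigma_C^{-1}(\{0\})$. This is the bipolar cone of $C$, that is, $\ccone C$.
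\end{proof}

\begin{lemma}
\label{l:3}
Let $\varphi\colon\XX\to\RXX$ be such that $\varphi\not\equiv\pinf$, and let $x\in\XX$.
\begin{enumerate}
\item\label{l:3i}
$\widetilde\varphi(x,\cdot)$ has a minimizer over $\RPX$. If $\tau$ is one and $0\leq a\leq b\leq\pinf$, then $\med\{a,\tau,b\}$ minimizes $\widetilde\varphi(x,\cdot)$ over $[a,b]$.
\end{enumerate}
Assume in addition that $\cam\varphi\neq\emp$, and let $t\in\RPX$.
\begin{enumerate}[resume]
\item\label{l:3ii}
If $t<\pinf$ or $\breve\varphi(0)\leq 0$, then $\widetilde\varphi(\cdot,t)^*=t\varphi^*$ on $\dom\varphi^*$.
\item\label{l:3iii}
If $t<\pinf$ or $\varphi^*$ takes a value in $\left]\minf,0\right]$, then
\begin{equation}
\widetilde\varphi(x,t)=\sup_{x^*\in\dom\varphi^*}\big(\pair{x}{x^*}-t\varphi^*(x^*)\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Set $E=\epi\breve\varphi$.

\ref{l:3i}: Let $\xi\in\RR$. By Lemma~\ref{l:2}, $\menge{t}{(x,\xi)\in t\odot E}$ is an intersection of sets $\menge{t\in\RPX}{\beta\leq t\gamma}$ with $\beta$ and $\gamma$ real. It is therefore a closed, possibly empty, interval. Hence $\widetilde\varphi(x,\cdot)$ is lower semicontinuous and quasiconvex on the compact interval $\RPX$. In particular it has a minimizer. Since $\med\{a,\tau,b\}$ lies between $\tau$ and any point of $[a,b]$, the second claim follows from quasiconvexity.

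\ref{l:3ii}\&\ref{l:3iii}: For $t<\pinf$, both claims follow from Lemma~\ref{l:1}\ref{l:1ii}. Let $t=\pinf$. If $\breve\varphi(0)>0$, then $\varphi^*$ takes a strictly negative value and both sides in \ref{l:3iii} equal $\pinf$. If $\breve\varphi(0)\leq 0$, then $\varphi^*\geq 0$. The conjugate of $\widetilde\varphi(\cdot,\pinf)$ at $x^*$ is $\sigma_{\ccone E}(x^*,-1)$, which is $0$ if $\varphi^*(x^*)=0$ and $\pinf$ otherwise. This proves \ref{l:3ii}. If $\varphi^*$ has a zero, Lemma~\ref{l:1}\ref{l:1ii} then gives \ref{l:3iii}.
\end{proof}

Given $s\colon S\to\RPP$, extend $s$ and $-s$ by $\pinf$ outside $S$, call the extensions $s+\iota_S$ and $-s+\iota_S$, and set
\begin{equation}
\label{e:ab}
a=(s+\iota_S)^{**}\quad\text{and}\quad b=-(-s+\iota_S)^{**}.
\end{equation}
These are the envelopes $s^{\blacktriangle}$ and $-(-s)^{\blacktriangledown}$ introduced in \cite{BCS}.

\begin{lemma}
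\label{l:4}
Let $\emp\neq S\subset\YY$, let $s\colon S\to\RPP$, and let $y\in\YY$. The section at $y$ of the closure of $\conv\gra s$ in $\YY\times\RPX$ is the nonempty interval $[a(y),b(y)]$ if $y\in\cconv S$, and it is empty otherwise.
\end{lemma}
\begin{proof}
The second claim is clear, so let $y\in\cconv S$. For each convex neighborhood $V$ of $y$, the set $I_V=\menge{t}{(\exists\,y'\in V)\;(y',t)\in\conv\gra s}$ is a nonempty interval, and it shrinks with $V$. The section is
\begin{equation}
\bigcap_V\overline{I_V}=\Big[\sup_V\inf I_V,\;\inf_V\sup I_V\Big],
\end{equation}
which is nonempty by compactness. The envelope of a function is the lower semicontinuous hull of its convex hull. Hence the endpoints are the values at $y$ of $(s+\iota_S)\breve{~}$ and $-(-s+\iota_S)\breve{~}$. By Lemma~\ref{l:1}\ref{l:1ii}--\ref{l:1iii}, they equal $a(y)$ and $b(y)$.
\end{proof}

\section{Preperspective functions}
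\label{sec:4}

\begin{definition}
\label{d:aff}
Let $T$ be a nonempty convex subset of $\ZZ$. A base $F\colon\XX\times T\to\RXX$ is \emph{affine} if, for all $t_0$ and $t_1$ in $T$ and all $\lambda\in\zeroun$,
\begin{equation}
\cconv\epi F_{(1-\lambda)t_0+\lambda t_1}=\cconv\big((1-\lambda)\epi F_{t_0}+\lambda\epi F_{t_1}\big).
\end{equation}
\end{definition}

Comparing support functions at $(x^*,-1)$ and $(x^*,0)$ gives an equivalent condition: for every $x^*\in\XX^*$, the $\left]\minf,\pinf\right]$-valued maps
\begin{equation}
t\mapsto F_t^*(x^*)\quad\text{and}\quad t\mapsto\sigma_{\dom F_t}(x^*)
\end{equation}
preserve convex combinations with strictly positive coefficients. In particular, if $F$ is affine, so is the base $\iota_{\dom F}$.

\begin{example}
\label{ex:aff}
The following bases are affine.
\begin{enumerate}
\item\label{ex:affi}
On $\XX=\XX_1\times\cdots\times\XX_m$, with $T=\RPP^m\times\RR$ and arbitrary functions $\varphi_i\not\equiv\pinf$, take $F(x,(t,\rho))=\rho+\sum_it_i\varphi_i(x_i/t_i)$. Here
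\begin{equation}
F_{(t,\rho)}^*(x^*)=\sum_{i=1}^mt_i\varphi_i^*(x_i^*)-\rho\quad\text{and}\quad
\sigma_{\dom F_{(t,\rho)}}(x^*)=\sum_{i=1}^mt_i\sigma_{\dom\varphi_i}(x_i^*).
\end{equation}
\item\label{ex:affii}
On $\XX=\RR^n$, with $T$ the cone of symmetric positive semidefinite matrices, take $F(x,A)=\pair{A^\dagger x}{x}/2+\iota_{\ran A}(x)$. Here $F_A^*(x^*)=\pair{Ax^*}{x^*}/2$ and $\sigma_{\dom F_A}=\iota_{\ker A}$. Note that $\ker((1-\lambda)A_0+\lambda A_1)=\ker A_0\cap\ker A_1$.
\item
With $T=\RPP\times\XX$ and $\varphi\not\equiv\pinf$, take the location--scale base $F(x,(t,z))=t\varphi((x-z)/t)$. Here $\epi F_{(t,z)}=(z,0)+t\epi\varphi$.
\end{enumerate}
\end{example}

For an affine base $F$ and a scaling $s\colon S\to T$, we set $P=\conv\gra s$ and
\begin{equation}
\label{e:D}
D=\menge{x^*\in\XX^*}{y\mapsto F_{s(y)}^*(x^*)\;\text{has a continuous affine majorant on}\;S}.
\end{equation}
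The next result is the key to passing to the closure. Its point is that, on $D$, the conjugates of the sections stay finite in the limit even if the scales themselves diverge.

\begin{proposition}
\label{p:1}
Let $F$ be an affine base, let $s\colon S\to T$ be a scaling, and set $f=F\ppersp s$.
\begin{enumerate}
\item\label{p:1i}
For every $(x^*,y^*)\in\XX^*\times\YY^*$,
\begin{equation}
\label{e:conj}
f^*(x^*,y^*)=\sup_{(y,t)\in P}\big(\pair{y}{y^*}+F_t^*(x^*)\big).
\end{equation}
The projection of $\dom f^*$ onto $\XX^*$ is $D$. In particular, $\cam f\neq\emp\Leftrightarrow D\neq\emp$.
\item\label{p:1ii}
Suppose that $\breve f(x,y)=\xi\in\RR$. Then there is a universal net $(y_\alpha,t_\alpha)$ in $P$ such that $y_\alpha\to y$ and the function $g\colon x^*\mapsto\lim_\alpha F_{t_\alpha}^*(x^*)$ satisfies
\begin{equation}
\label{e:g}
(\forall x^*\in\XX^*)\;\;g(x^*)\geq\pair{x}{x^*}-\xi
\qquad\text{and}\qquad g(D)\subset\RR.
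\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:1i}: Maximizing first in $x$ gives \eqref{e:conj} with $\gra s$ in place of $P$, and this identifies the projection of $\dom f^*$. Since the maximand preserves convex combinations, the supremum over $P$ is the same.

\ref{p:1ii}: There is a net $(x_\alpha,y_\alpha,\xi_\alpha)$ in $\conv\epi f$ that converges to $(x,y,\xi)$. Fix $\alpha$ and write the corresponding point as a convex combination $\sum_j\lambda_j(u_j,v_j,\eta_j)$ of points of $\epi f$, with all $\lambda_j>0$. Set $t_\alpha=\sum_j\lambda_js(v_j)$. Then $(y_\alpha,t_\alpha)\in P$ and, for every $x^*\in\XX^*$,
\begin{equation}
F_{t_\alpha}^*(x^*)=\sum_j\lambda_jF_{s(v_j)}^*(x^*)\geq\sum_j\lambda_j\big(\pair{u_j}{x^*}-\eta_j\big)=\pair{x_\alpha}{x^*}-\xi_\alpha.
\end{equation}
Pass to a universal subnet. Then $g$ is well defined with values in $\RXX$, and the inequality in \eqref{e:g} holds. If $x^*\in D$, choose $y^*$ such that $f^*(x^*,y^*)<\pinf$. By \eqref{e:conj}, $g(x^*)\leq f^*(x^*,y^*)-\pair{y}{y^*}<\pinf$.
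\end{proof}

\section{Perspective functions}
\label{sec:5}

Let $F$ be an affine base and let $s\colon S\to T$ be a scaling. For $x^*\in D$, the map $t\mapsto F_t^*(x^*)$ is real-valued and affine on $\conv s(S)$, so it extends to an affine function on $\ZZ$. We fix any such extension, that is, $\Phi_0(x^*)\in\RR$ and $\Phi(x^*)\in\ZZ'$ such that
\begin{equation}
\big(\forall t\in\conv s(S)\big)\quad F_t^*(x^*)=\Phi_0(x^*)+\pair{t}{\Phi(x^*)}.
\end{equation}
We then define
\begin{align}
&L=\menge{t\in\ZZ''}{(\forall x^*\in D)\;\pair{t}{\Phi(x^*)}=0},\\
&K=\overline{\conv\gra s+(\{0\}\times L)}\subset\YY\times\ZZ'',\\
&\widehat F\colon\XX\times\ZZ''\to\RXX\colon(x,t)\mapsto\sup_{x^*\in D}\big(\pair{x}{x^*}-\Phi_0(x^*)-\pair{t}{\Phi(x^*)}\big).
\label{e:Fhat}
\end{align}
Discarding the dual vectors outside $D$ and the directions in $L$ takes the place of a qualification condition, somewhat as facial reduction does in \cite{BW}.

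\begin{theorem}
\label{t:main}
Let $F\colon\XX\times T\to\RXX$ be an affine base and let $s\colon S\to T$ be any scaling.
\begin{enumerate}
\item\label{t:maini}
Suppose that $D\neq\emp$. Then $F\persp s\in\Gamma_0(\XX\times\YY)$ and, for every $(x,y)\in\XX\times\YY$,
\begin{equation}
\label{e:main}
(F\persp s)(x,y)=\min\menge{\widehat F(x,t)}{t\in\ZZ'',\;(y,t)\in K}.
\end{equation}
\item\label{t:mainii}
Suppose that $D=\emp$. Then $F\persp s$ equals $\minf$ on a closed convex set $C$ and $\pinf$ elsewhere. The function $\iota_C=\iota_{\dom F}\persp s$ is given by \ref{t:maini}, which always applies to the base $\iota_{\dom F}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $f=F\ppersp s$.

\ref{t:maini}: By Proposition~\ref{p:1}\ref{p:1i} and Lemma~\ref{l:1}\ref{l:1ii}, $\breve f=f^{**}\in\Gamma_0(\XX\times\YY)$. For $x^*\in D$ and $y^*\in\YY^*$, the linear form $(y,t)\mapsto\pair{y}{y^*}+\pair{t}{\Phi(x^*)}$ is continuous and vanishes on $\{0\}\times L$. Hence \eqref{e:conj} becomes
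\begin{equation}
\label{e:conjK}
f^*(x^*,y^*)=\Phi_0(x^*)+\sigma_K\big(y^*,\Phi(x^*)\big).
\end{equation}
Let $(y,t)\in K$. For every $(x^*,y^*)\in\dom f^*$, we have $x^*\in D$ and
\begin{equation}
\pair{x}{x^*}+\pair{y}{y^*}-f^*(x^*,y^*)\leq\pair{x}{x^*}-\Phi_0(x^*)-\pair{t}{\Phi(x^*)}\leq\widehat F(x,t).
\end{equation}
Thus $\breve f(x,y)\leq\widehat F(x,t)$. This settles \eqref{e:main} when $\breve f(x,y)=\pinf$.

Now suppose that $\xi=\breve f(x,y)\in\RR$, and take $(y_\alpha,t_\alpha)$ and $g$ from Proposition~\ref{p:1}\ref{p:1ii}. Since $g$ is finite on $D$, the net $\pair{t_\alpha}{u}$ converges in $\RR$ for every $u\in\Phi(D)$, hence for every $u$ in the linear span $\mathcal V$ of $\Phi(D)$. Let $\Pi$ be a linear projection of $\ZZ'$ onto $\mathcal V$, and define $t_\alpha'$ and $t$ in $\ZZ''$ by
\begin{equation}
(\forall u\in\ZZ')\quad\pair{t_\alpha'}{u}=\pair{t_\alpha}{\Pi u}\quad\text{and}\quad\pair{t}{u}=\lim_\alpha\pair{t_\alpha}{\Pi u}.
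\end{equation}
Then $t_\alpha'-t_\alpha\in L$ and $t_\alpha'\to t$, so that $(y,t)\in K$. Moreover, $\Phi_0(x^*)+\pair{t}{\Phi(x^*)}=g(x^*)$ for every $x^*\in D$. Therefore \eqref{e:g} yields $\widehat F(x,t)\leq\xi$.

\ref{t:mainii}: By Proposition~\ref{p:1}\ref{p:1i} and Lemma~\ref{l:1}\ref{l:1iii}, the first claim holds with $C=\cconv\dom f$. The base $\iota_{\dom F}$ is affine, its preperspective is $\iota_{\dom f}$, and its set \eqref{e:D} contains $0$.
\end{proof}

Since the minimum is attained, subgradients and proximity operators are available in full generality. Under the sign assumptions of \cite{BCS2}, that paper gives a more explicit scalar equation for the latter.

\begin{corollary}
\label{c:sub}
In the setting of Theorem~\ref{t:main}\ref{t:maini}, let $(x,y)\in\XX\times\YY$.
\begin{enumerate}
\item\label{c:subi}
Suppose that the minimum in \eqref{e:main} is finite and attained at $t$. Then $(x^*,y^*)\in\partial(F\persp s)(x,y)$ if and only if $x^*\in D$ attains the supremum in \eqref{e:Fhat} and $(y^*,\Phi(x^*))$ is normal to $K$ at $(y,t)$.
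\item\label{c:subii}
Suppose that $\XX$ and $\YY$ are Hilbert spaces, and set $K^t=\menge{q\in\YY}{(q,t)\in K}$. The convex function
\begin{equation}
t\mapsto\inf_{p\in\XX}\Big(\widehat F(p,t)+\tfrac12\|x-p\|^2\Big)+\inf_{q\in K^t}\tfrac12\|y-q\|^2
\end{equation}
has a minimizer, and every minimizer $t$ satisfies $\prox_{F\persp s}(x,y)=(\prox_{\widehat F(\cdot,t)}x,\proj_{K^t}y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c:subi}: A subgradient lies in $\dom(F\ppersp s)^*$, so we may assume that $x^*\in D$. By \eqref{e:conjK}, the Fenchel--Young gap is the sum of the nonnegative terms
\[
\widehat F(x,t)+\Phi_0(x^*)+\pair{t}{\Phi(x^*)}-\pair{x}{x^*}\quad\text{and}\quad
\sigma_K\big(y^*,\Phi(x^*)\big)-\pair{y}{y^*}-\pair{t}{\Phi(x^*)}.
\]

\ref{c:subii}: By \eqref{e:main}, the convex function $(p,q,t)\mapsto\widehat F(p,t)+\iota_K(q,t)+\|x-p\|^2/2+\|y-q\|^2/2$ has a minimizer, and every minimizer satisfies $(p,q)=\prox_{F\persp s}(x,y)$. Now minimize first in $(p,q)$.
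\end{proof}

We next determine the reach of Theorem~\ref{t:main}. Let $\Theta$ be a nonempty set and let $F\colon\XX\times\Theta\to\RXX$ be any base. A map $\theta\colon\Theta\to\ZZ$ is a \emph{linearization} of $F$ if there is an affine base $H$ on $\XX\times\conv\theta(\Theta)$ such that $H_{\theta(\vartheta)}$ and $F_\vartheta$ have the same envelope for every $\vartheta\in\Theta$. In this case, $F\persp s=H\persp(\theta\circ s)$ for every scaling $s$, and Theorem~\ref{t:main} computes $F\persp s$.

\begin{theorem}
\label{t:conv}
Let $F\colon\XX\times\Theta\to\RXX$ be a base.
\begin{enumerate}
\item\label{t:convi}
A map $\theta\colon\Theta\to\ZZ$ is a linearization of $F$ if and only if there is a function $G\colon\XX\times\conv\theta(\Theta)\to\RXX$ with the following property. For every $n\geq 1$, every scaling $s$ defined on the canonical basis $\{e_1,\ldots,e_n\}$ of $\YY=\RR^n$, and every $y\in\RPP^n$ with $\sum_jy_j=1$,
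\begin{equation}
\label{e:G}
(F\persp s)(\cdot,y)=G(\cdot,t),\quad\text{where $t$ is determined by}\;\;(y,t)\in\conv\gra(\theta\circ s).
\end{equation}
\item\label{t:convii}
$F$ has a linearization.
\item\label{t:conviii}
Suppose that all the functions $F_\vartheta^*$ have the same nonempty domain $B$. The least dimension of a space $\ZZ$ in which $F$ has a linearization is the dimension $d$ of the affine hull of $\menge{F_\vartheta^*|_B}{\vartheta\in\Theta}$ in $\RR^B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $s$ and $y$ as in \ref{t:convi}, and set $\vartheta_j=s(e_j)$ and $E_j=\epi F_{\vartheta_j}$. The point $t$ in \eqref{e:G} is $\sum_jy_j\theta(\vartheta_j)$. We claim that
\begin{equation}
\label{e:sec}
\epi(F\persp s)(\cdot,y)=\cconv\sum_{j=1}^ny_jE_j.
\end{equation}
The left-hand side is the section at $y$ of $Q=\cconv\bigcup_j(E_j\times\{e_j\})$, so the inclusion $\supset$ is clear. Conversely, let $w^*$ be such that $\sum_jy_j\sigma_{E_j}(w^*)<\pinf$. Then every $\sigma_{E_j}(w^*)$ is finite. The linear inequality $\pair{w}{w^*}\leq\sum_jv_j\sigma_{E_j}(w^*)$ in the unknown $(w,v)$ holds on each $E_j\times\{e_j\}$, hence on $Q$. Taking $v=y$ and using Lemma~\ref{l:1}\ref{l:1iv} proves \eqref{e:sec}.

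\ref{t:convi}: If $\theta$ is a linearization with affine base $H$, then \eqref{e:sec} shows that $G_t=(H_t)\breve{~}$ satisfies \eqref{e:G}. Conversely, let $G$ satisfy \eqref{e:G}. For every representation $t=\sum_jy_j\theta(\vartheta_j)$ as a convex combination with $y_j>0$, \eqref{e:sec} shows that $\epi G_t$ is nonempty and has support function $\sum_jy_j\sigma_{E_j}$. Concatenating representations shows that $G$ is an affine base. The case $n=1$ gives $G_{\theta(\vartheta)}=(F_\vartheta)\breve{~}$.

\ref{t:convii}: Let $\ZZ$ be a vector space with a basis $(\theta(\vartheta))_{\vartheta\in\Theta}$ indexed by $\Theta$. The point $t$ records the total weight of each $\vartheta$, so it determines the right-hand side of \eqref{e:sec}. Hence $G$ exists and \ref{t:convi} applies.

\ref{t:conviii}: Given a linearization, $t\mapsto H_t^*|_B$ is an affine map from $\conv\theta(\Theta)$ to $\RR^B$ whose range contains every $F_\vartheta^*|_B$. Therefore $\dim\ZZ\geq d$. Conversely, fix $\vartheta_0\in\Theta$. The map $\theta\colon\vartheta\mapsto F_\vartheta^*|_B-F_{\vartheta_0}^*|_B$ takes its values in a space of dimension $d$, and $t$ determines $\sum_jy_jF_{\vartheta_j}^*$. By \eqref{e:sec}, this function is the conjugate of $(F\persp s)(\cdot,y)$. Since its domain is nonempty, it determines $(F\persp s)(\cdot,y)$ by Lemma~\ref{l:1}\ref{l:1ii}. Hence \ref{t:convi} applies.
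\end{proof}

When $\Theta$ is convex and $\theta$ is the identity, \ref{t:convi} says that the affine bases are the only ones whose perspectives are obtained by convexifying the graph of the scaling.

In \eqref{e:main}, $\widehat F$ and $L$ depend on both the base and the scaling. For the sums \eqref{e:sum}, this interaction can be removed by allowing infinite scales. The idea of adding points at infinity to which linear forms extend continuously is developed systematically in \cite{DST}. Here $\RPX^m$ and one extra real coordinate are enough.

\begin{theorem}
\label{t:sum}
Let $\XX=\XX_1\times\cdots\times\XX_m$, let $\emp\neq S\subset\YY$, and let $h\colon S\to\RR$. For each $i$, let $s_i\colon S\to\RPP$ and let $\varphi_i\colon\XX_i\to\RXX$ be such that $\varphi_i\not\equiv\pinf$. Define $f$ by \eqref{e:sum} on $\XX\times S$ and by $\pinf$ elsewhere. Set $c_i=\breve\varphi_i(0)$ if this number is real and $c_i=0$ otherwise, and set
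\begin{equation}
\psi_i=\varphi_i-c_i,\quad s=(s_1,\ldots,s_m),\quad r=h+\sum_{i=1}^mc_is_i.
\end{equation}
Let $M$ be the closure of $\conv\gra(s,r)$ in $\YY\times\RPX^m\times\RR$, and let $M_0$ be the closure of $\conv\gra s$ in $\YY\times\RPX^m$.
\begin{enumerate}
\item\label{t:sumi}
$\cam f\neq\emp$ if and only if $h-\sum_i\varphi_i^*(x_i^*)s_i$ has a continuous affine minorant on $S$ for some $x^*\in\prod_i\dom\varphi_i^*$. In this case, for every $(x,y)\in\XX\times\YY$,
\begin{equation}
\label{e:tsum}
\breve f(x,y)=\min\bigg\{\rho+\sum_{i=1}^m\widetilde{\psi_i}(x_i,t_i)\;\bigg|\;(y,t,\rho)\in M\bigg\}.
\end{equation}
\item\label{t:sumii}
In all cases, with $C_i=\cconv\dom\varphi_i$,
\begin{equation}
\label{e:dom}
\cconv\dom f=\menge{(x,y)}{(\exists\,t)\;\;(y,t)\in M_0\;\;\text{and}\;\;(\forall i)\;x_i\in t_i\odot C_i}.
\end{equation}
If $\cam f=\emp$, then $\breve f$ equals $\minf$ on this set and $\pinf$ elsewhere.
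\end{enumerate}
\end{theorem}
\begin{proof}
We have $f=F\ppersp(s,r)$, where $F$ is the base of Example~\ref{ex:aff}\ref{ex:affi} built from $(\psi_i)_{1\leq i\leq m}$.

\ref{t:sumi}: Since $\psi_i^*=\varphi_i^*+c_i$, the criterion says that $D\neq\emp$, and Proposition~\ref{p:1}\ref{p:1i} gives the first claim. Assume that $D\neq\emp$. Then $\breve f=f^{**}$, $D\subset\prod_i\dom\psi_i^*$, and, for every $i$,
\begin{equation}
\label{e:inf}
\inf\psi_i^*=-\breve\psi_i(0)\in\{0,\minf\}.
\end{equation}
For $t\in\RPX^m$, write $I(t)=\menge{i}{t_i=\pinf}$.

Let $(y,t,\rho)\in M$ be such that $\widetilde{\psi_i}(x_i,t_i)<\pinf$ for every $i$. For $i\in I(t)$, this forces $\breve\psi_i(0)\leq 0$, hence $\psi_i^*\geq 0$. Let $(x^*,y^*)\in\dom f^*$. Passing to the limit in \eqref{e:conj} along a net that converges to $(y,t,\rho)$, we obtain
\begin{equation}
\pair{y}{y^*}+\sum_{i=1}^mt_i\psi_i^*(x_i^*)-\rho\leq f^*(x^*,y^*)<\pinf,
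\end{equation}
where no term equals $\minf$. In particular, $\psi_i^*(x_i^*)=0$ for $i\in I(t)$. Thus Lemma~\ref{l:3}\ref{l:3iii} applies to every index and
\begin{equation}
\pair{x}{x^*}+\pair{y}{y^*}-f^*(x^*,y^*)\leq\rho+\sum_{i=1}^m\big(\pair{x_i}{x_i^*}-t_i\psi_i^*(x_i^*)\big)\leq\rho+\sum_{i=1}^m\widetilde{\psi_i}(x_i,t_i).
\end{equation}
This proves the inequality $\leq$ in \eqref{e:tsum}.

Now suppose that $\xi=\breve f(x,y)\in\RR$. Take a net $(y_\alpha,t_\alpha,\rho_\alpha)$ and a function $g$ as in Proposition~\ref{p:1}\ref{p:1ii}. The net being universal, $t_\alpha$ converges to some $t\in\RPX^m$. We have
\begin{equation}
(\forall x^*\in\XX^*)\quad g(x^*)=\lim_\alpha\bigg(\sum_{i=1}^mt_{\alpha,i}\psi_i^*(x_i^*)-\rho_\alpha\bigg)>\minf.
\end{equation}
Fix $z^*\in D$, so that $g(z^*)\in\RR$, and let $i\in I(t)$. If $\psi_i^*(x_i^*)<\psi_i^*(z_i^*)$ for some $x_i^*$, then replacing $z_i^*$ by $x_i^*$ in $z^*$ gives a point at which $g=\minf$, which is impossible. Hence $z_i^*$ minimizes $\psi_i^*$, and \eqref{e:inf} yields
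\begin{equation}
\big(\forall i\in I(t)\big)\quad\psi_i^*(z_i^*)=\min\psi_i^*=0.
\end{equation}
It follows that $\rho_\alpha$ converges to the real number $\rho=\sum_{i\notin I(t)}t_i\psi_i^*(z_i^*)-g(z^*)$. Thus $(y,t,\rho)\in M$. Furthermore, $g(x^*)=\sum_it_i\psi_i^*(x_i^*)-\rho$ for every $x^*\in\prod_i\dom\psi_i^*$, and \eqref{e:g} becomes
\begin{equation}
\rho+\sum_{i=1}^m\big(\pair{x_i}{x_i^*}-t_i\psi_i^*(x_i^*)\big)\leq\xi.
\end{equation}
Taking the supremum over each $x_i^*$ and using Lemma~\ref{l:3}\ref{l:3iii}, we get $\rho+\sum_i\widetilde{\psi_i}(x_i,t_i)\leq\xi$.

\ref{t:sumii}: Apply \ref{t:sumi} with $h=0$ and with $\iota_{\dom\varphi_i}$ in place of $\varphi_i$. The function \eqref{e:sum} becomes $\iota_{\dom f}\geq 0$, the numbers $c_i$ vanish, and $M=M_0\times\{0\}$. Hence \eqref{e:tsum} reduces to \eqref{e:dom}. The last claim is Lemma~\ref{l:1}\ref{l:1iii}.
\end{proof}

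We now return to the setting of \cite{BCS}. There, $s$ is a function from $\YY$ to $\RXX$, and the scaling is its restriction to $S=s^{-1}(\RPP)$. If $S=\emp$ or $\varphi\equiv\pinf$, then $\varphi\persp s\equiv\pinf$. The next theorem covers every other pair.

\begin{theorem}
\label{t:one}
Let $\varphi\colon\XX\to\RXX$ and $s\colon\YY\to\RXX$ be such that $\varphi\not\equiv\pinf$ and $S=s^{-1}(\RPP)\neq\emp$. Define $a$ and $b$ by \eqref{e:ab}. For $x\in\XX$, let $\tau(x)$ be any minimizer of $\widetilde\varphi(x,\cdot)$ over $\RPX$. Then $(\varphi\persp s)(x,y)=\pinf$ if $y\notin\cconv S$, and otherwise
\begin{equation}
\label{e:one}
(\varphi\persp s)(x,y)=\min_{a(y)\leq t\leq b(y)}\widetilde\varphi(x,t)=\widetilde\varphi\big(x,\med\{a(y),\tau(x),b(y)\}\big).
\end{equation}
\end{theorem}
\begin{proof}
Up to the order of the coordinates, $\epi(\varphi\ppersp s)$ is the domain of $\iota_{\epi\varphi}\ppersp s$. Apply \eqref{e:dom} in $\XX\times\RR$ with $m=1$ and $C_1=\epi\breve\varphi$, and use Lemma~\ref{l:4}. For $\xi\in\RR$, we find that $(\varphi\persp s)(x,y)\leq\xi$ if and only if $y\in\cconv S$ and $\widetilde\varphi(x,t)\leq\xi$ for some $t\in[a(y),b(y)]$. Lemma~\ref{l:3}\ref{l:3i} completes the proof.
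\end{proof}

\begin{remark}
\label{r:1}
Let us compare \eqref{e:one} with \cite[Theorem~5.2]{BCS}. In the first three items, $\cam\varphi\neq\emp$.
\begin{enumerate}
\item\label{r:1i}
If $\varphi^*\leq 0$ on its domain, then $\widetilde\varphi(x,\cdot)$ is increasing by Lemma~\ref{l:3}\ref{l:3iii}, and the optimal scale is $a(y)$. This gives items (ii) and (iii) of that theorem.
\item\label{r:1ii}
If $\varphi^*\geq 0$, then $0\in\epi\breve\varphi$. Hence $\widetilde\varphi(x,\cdot)$ is decreasing and the optimal scale is $b(y)$. This gives item (iv), whose case (a) corresponds to $b\equiv\pinf$.
\item
If $\varphi^*$ changes sign on its domain, item (v) goes through two auxiliary functions built from $\varphi^*$, which \eqref{e:one} does not need. For instance, if $\varphi=\|\cdot\|^2+\gamma^2$ with $\gamma>0$, then $\tau(x)=\|x\|/\gamma$.
\item
The cases excluded in \cite{BCS} are $\cam\varphi=\emp$, and $\varphi^*>0$ with $b\equiv\pinf$. Both are covered by \eqref{e:one}. In the second, $\varphi\persp s$ equals $\minf$ on $(\ccone\dom\varphi)\times\cconv S$ and $\pinf$ elsewhere.
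\end{enumerate}
\end{remark}

In \cite[Remark~5.5]{BCS}, the authors ask when $(\varphi\persp s)(x,y)=\widetilde\varphi(x,s(y))$, where the right-hand side is $\pinf$ unless $s(y)\in\RP$, and they give sufficient conditions. The following result, with $t_0=s(y)$, is the complete answer.

\begin{corollary}
\label{c:id}
In the setting of Theorem~\ref{t:one}, suppose that $\varphi\in\Gamma_0(\XX)$, set $J=\varphi^*(\dom\varphi^*)$, let $y\in\YY$, and set $k=(\varphi\persp s)(\cdot,y)$.
\begin{enumerate}
\item\label{c:idi}
$k\equiv\pinf$ if and only if either $y\notin\cconv S$, or $a(y)=\pinf$ and $\inf J<0$.
\item\label{c:idii}
Let $t_0\in\RP$. Then $k=\widetilde\varphi(\cdot,t_0)$ if and only if $y\in\cconv S$ and
\begin{equation}
\label{e:crit}
\big[\,\inf J<0\;\Rightarrow\;a(y)=t_0\,\big]\quad\text{and}\quad\big[\,\sup J>0\;\Rightarrow\;b(y)=t_0\,\big].
\end{equation}
\end{enumerate}
\end{corollary}
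\begin{proof}
\ref{c:idi}: The function $\widetilde\varphi(\cdot,t)$ is identically $\pinf$ exactly when $t=\pinf$ and $\varphi(0)=-\inf J>0$. Now use Theorem~\ref{t:one}.

\ref{c:idii}: Let $y\in\cconv S$ satisfy \eqref{e:crit}. If $J=\{0\}$, then $\widetilde\varphi(x,t)$ does not depend on $t$. If $J$ contains numbers of both signs, then $a(y)=b(y)=t_0$. In the other cases, Remark~\ref{r:1}\ref{r:1i}--\ref{r:1ii} applies. In each case, $k=\widetilde\varphi(\cdot,t_0)$.

Conversely, let $k=\widetilde\varphi(\cdot,t_0)$. Then $k\not\equiv\pinf$, so the situations in \ref{c:idi} are excluded. Let $x^*\in\dom\varphi^*$ and set $u=\varphi^*(x^*)$. By \eqref{e:one} and Lemma~\ref{l:3}\ref{l:3ii},
\begin{equation}
t_0u=k^*(x^*)=\sup_{a(y)\leq t\leq b(y)}\widetilde\varphi(\cdot,t)^*(x^*)=
\begin{cases}
a(y)u,&\text{if}\;\;u<0;\\
b(y)u,&\text{if}\;\;u>0,
\end{cases}
\end{equation}
whenever $u\neq 0$. This yields \eqref{e:crit}.
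\end{proof}

\section{Examples and applications}
\label{sec:6}

We begin with three computations that lie outside the scalar theory.

\begin{example}
\label{ex:mat}
Let $F$ be the matrix base of Example~\ref{ex:aff}\ref{ex:affii} and let $s$ be any scaling. The set $D$ is a linear subspace of $\RR^n$, because every positive semidefinite quadratic form $q$ satisfies $q(u+v)\leq 2q(u)+2q(v)$. Let $\Pi$ be the orthogonal projector onto $D$. In the space of symmetric matrices, $L=\menge{A}{\Pi A\Pi=0}$, and $\widehat F(x,A)=F(\Pi x,\Pi A\Pi)$ whenever $\Pi A\Pi\in T$. Theorem~\ref{t:main} gives
\begin{equation}
(F\persp s)(x,y)=\min\menge{F(\Pi x,A)}{(y,A)\in\cconv\gra\big(\Pi s(\cdot)\Pi\big)}.
\end{equation}
If $s$ is bounded, $\Pi$ is the identity. In particular, let $S\subset\{0,1\}^n$, let $Q$ be positive definite, and let $s(y)$ be the inverse of the principal submatrix of $Q$ indexed by the support of $y$, padded with zeros. We then recover \cite[Theorem~1]{WAGK}.
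\end{example}

\begin{example}
\label{ex:two}
Let $S=\zeroun$ and $f(x,y)=x_1^2/y^2+x_2^2/(y(1-y))$ for $x\in\RR^2$ and $y\in S$. In Theorem~\ref{t:sum}, $M=\menge{(y,t,y-t,0)}{y^2\leq t\leq y}$. The function $t\mapsto x_1^2/t+x_2^2/(y-t)$ is minimized over $[0,y]$ at $y|x_1|/(|x_1|+|x_2|)$ when $x\neq 0$. Hence, for $y\in S$,
\begin{equation}
\breve f(x,y)=
\begin{cases}
(|x_1|+|x_2|)^2/y,&\text{if}\;\;(1-y)|x_1|\geq y|x_2|;\\
f(x,y),&\text{otherwise}.
\end{cases}
\end{equation}
The sum of the envelopes of the two terms is $x_1^2/y+x_2^2/(y(1-y))$. At $x=(1,1)$ and $y=1/2$ it equals $6$, whereas $\breve f(x,y)=8$.
\end{example}

\begin{example}
Consider a kinetic energy with saturating mobility $s(y)=y(1-y)$ on $S=\zeroun$, together with a double-well potential: $f(x,y)=\|x\|^2/s(y)+\kappa s(y)^2$, where $x\in\RR^n$ and $\kappa>0$. Let $y\in S$. By concavity of $s$ and Jensen's inequality, every $(y,t,\rho)\in M$ satisfies $0\leq t\leq s(y)$ and $\rho\geq\kappa t^2$. Conversely, for such a $t$, mixing the two solutions of $v(1-v)=t$ shows that $(y,t,\kappa t^2)\in M$. Thus \eqref{e:tsum} yields
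\begin{equation}
\breve f(x,y)=
\begin{cases}
f(x,y),&\text{if}\;\;\|x\|^2\geq 2\kappa s(y)^3;\\
3\kappa\big(\|x\|^2/(2\kappa)\big)^{2/3},&\text{otherwise}.
\end{cases}
\end{equation}
\end{example}

The last two examples show that the formulas cannot be simplified.

\begin{example}
\label{ex:sharp}
\leavevmode
\begin{enumerate}
\item
The restriction to $D$ is needed. Let $\varphi$ be the indicator function of the closed unit disc centered at $(0,1)\in\RR^2$, and let $s(y)=y^2$ on $S=\RPP$. Then $b\equiv\pinf$, and \eqref{e:one} gives $(\varphi\persp s)((1,0),y)=0$ for $y\geq 0$. However, $\widetilde\varphi((1,0),t)=\pinf$ for every finite $t$.
\item
The subspace $L$ is needed. Let $\varphi=|\cdot|$ and $s(y)=1/y$ on $S=\left]0,1\right]$. Then $(\varphi\persp s)(x,0)=|x|$, although the section of $\cconv\gra s$ at $0$ is empty.
\item
The coordinate $\rho$ is needed in \eqref{e:tsum}, even when $h=0$. Let $\varphi_1=|\cdot|^2+1$ and $\varphi_2=|\cdot|^2-1$, let $\gamma\geq 0$, and let $s(y)=(\gamma+1/y,1/y)$ on $S=\left]0,1\right]$. Then $\breve f(x,0)=\gamma$, whereas the section of $M_0$ at $0$ is $\{(\pinf,\pinf)\}$ for every $\gamma$.
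\end{enumerate}
\end{example}

\begin{example}
Let us count scaling variables with Theorem~\ref{t:conv}\ref{t:conviii}. The base $\sum_it_i\varphi_i(x_i/t_i)$ needs exactly $m$ of them if each $\varphi_i^*$ takes at least two real values. The base of Example~\ref{ex:mat} needs exactly $n(n+1)/2$. Now consider
\begin{equation}
F\colon\RR\times\RPP^2\to\left]\minf,\pinf\right]\colon(x,t)\mapsto\frac{x^2}{2t_1}+\iota_{[-t_2,t_2]}(x),
\end{equation}
a sum of two classical perspectives in the \emph{same} variable. The function $F_t^*$ is finite, and its second derivative is $t_1$ on $\left]-t_2/t_1,t_2/t_1\right[$ and $0$ outside the closure of this interval. Distinct ratios $t_2/t_1$ therefore give linearly independent functions. Although $F$ is convex and positively homogeneous, it has no finite-dimensional linearization. Thus the variables $x_i$ in Theorem~\ref{t:sum} cannot be identified with one another.
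\end{example}

\section{Concluding remarks}
\label{sec:7}

After a linearization, Theorem~\ref{t:main} gives the perspective of every base with respect to every scaling, and Theorem~\ref{t:conv} shows that linearizations are the only source of such formulas. Two limitations should be kept in mind. First, when $\ZZ$ is infinite-dimensional, the minimizing scale is found in $\ZZ''$, and we do not claim that it lies in $\ZZ$. Second, the formulas take the closed convex hull of the graph of the scaling as an input, just as \cite[Theorem~5.2]{BCS} takes the envelopes $a$ and $b$. This cannot be avoided in general: if $\ZZ$ is finite-dimensional and $\Phi(D)$ is a neighborhood of $0$, then \eqref{e:conjK} shows that the base and the perspective together determine $\cconv\gra s$.

\end{document}
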